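# Load Balancing on a Line: The Complexity of Phragmén's and Monroe's Rules for Interval Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phragmén's optimisation rules elect the committee whose cost can be spread most evenly over the voters who approve its members. They are NP-hard to evaluate. We determine their complexity on the three standard one-dimensional domains of approval preferences. On the candidate interval and voter interval domains, we give a polynomial-time algorithm for leximax-Phragmén, var-Phragmén and maximin support, and for every rule that minimises the sum of a convex function of the voter loads. The algorithm uses total unimodularity to confine the loads to polynomially many values. On the voter-candidate interval domain, which contains the other two, we prove that it is NP-complete to decide whether perfect representation is possible. Hence Phragmén's rules and Monroe's rule are NP-hard on a domain where Thiele rules were recently shown to be tractable.

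## 1 Introduction

In an approval-based committee election, each voter names the candidates she finds acceptable, and we must choose $k$ of them (Lackner and Skowron 2023). There are two classical ways to make this choice proportional. Thiele's approach maximises a sum of voter utilities with diminishing returns. Phragmén's approach attaches one unit of *load* to each committee member, to be carried by that member's supporters, and asks that the load be spread evenly. The second approach is natural whenever every member needs substantial backing of its own, as when electing the validators of a blockchain (Cevallos and Stewart 2021).

Different measures of evenness give different rules. *Leximax-Phragmén* minimises the largest load, then the second largest, and so on, while *var-Phragmén* minimises the variance (Brill et al. 2024). Minimising just the largest load is equivalent to the *maximin support* problem (Sánchez-Fernández et al. 2024). Monroe's (1995) rule is a discrete relative in which voters are not split between members. All of these rules provide *perfect representation* whenever possible: they find a committee whose members can be given disjoint constituencies of $n/k$ supporters each. Since it is NP-complete to decide whether such a committee exists, all of them are hard to evaluate (Procaccia, Rosenschein, and Zohar 2008; Sánchez-Fernández et al. 2017).

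Hardness often disappears when preferences are one-dimensional. Elkind and Lackner (2015) defined the *candidate interval* (CI) domain, where every ballot is an interval of candidates, and the *voter interval* (VI) domain, where the supporters of every candidate form an interval of voters. Both lie within the *voter-candidate interval* (VCI) domain, where voters and candidates are intervals of the real line and approval means intersection (Godziszewski et al. 2021). Minimax approval voting is tractable on CI and VI (Liu and Guo 2016). Monroe's rule is tractable on CI (Betzler, Slinko, and Uhlmann 2013) and on VI (Chen, Hatschka, and Simola 2023). Thiele rules are tractable on CI (Peters and Lackner 2020). Their long-open VI case was settled by Manurangsi and Sornat (2026) and by Avramidis et al. (2026), whose algorithm covers all of VCI.

This leaves two questions which, to our knowledge, have not been answered. Are Phragmén's rules tractable on CI and VI? And do the load-balancing rules, Monroe's included, remain tractable on VCI, as Thiele rules do? We show that the first answer is yes (Theorem 4), and that the second is no unless P = NP (Theorems 7 and 8).

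Our algorithm cuts the line at the positions used by the interval that ends last. This way of decomposing a solution comes from scheduling and interval stabbing (Baptiste et al. 2004; Even et al. 2008), and Betzler et al. applied it to Monroe's rule. The obstacle for Phragmén's rules is that loads are fractional and need not have a common denominator of polynomial size. We use total unimodularity to show that the dynamic program never has to add amounts from different load levels.

Two special cases of the algorithmic result are implicit in the scheduling literature. On VI, minimising the largest load amounts to preemptive scheduling of equal-length jobs (Baptiste et al. 2004), and minimising the variance amounts to speed scaling with job rejection (Angel, Bampis, and Chau 2014). We know of no earlier algorithm for the CI case, or for leximax-Phragmén on either domain.

The hardness proof exploits a feature that CI and VI lack: in a VCI election, nested voters can alternate with nested candidates. Such an arrangement carries many numbers along the line at once, which lets us store a truth assignment and test it against one clause after another.

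## 2 Preliminaries

For integers $a\le b$, let $[a,b]=\{a,\dots,b\}$ and $[b]=[1,b]$. Only the intervals of a VCI representation are intervals of real numbers.

**Transportation Polytopes.** Take a bipartite graph with a prescribed total $b_v$ at each node $v$. Its *transportation polytope* consists of the non-negative edge weightings in which the edges at each node $v$ sum to $b_v$. The incidence matrix of a bipartite graph is totally unimodular, which has the following standard consequence (Schrijver 1986, Ch. 19).

**Theorem 1.** *If a transportation polytope is non-empty and its totals are integers, then every linear function attains its maximum over the polytope at an integral point.*

**Load-Balancing Rules.** An election has voters $N=[n]$, a set $C$ of $m$ candidates, an approval set $A_i\subseteq C$ for each voter, and a committee size $k\le m$. We assume that every candidate is approved by someone.

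A *load distribution* is a non-negative matrix $x=(x_{ic})$ such that $x_{ic}=0$ whenever $c\notin A_i$, and such that $\sum_i x_{ic}$ is 1 for exactly $k$ candidates and 0 for the others. These $k$ candidates form its committee. The *load* of voter $i$ is $\ell_i=\sum_c x_{ic}$. Each of the following rules returns the committees of its optimal load distributions.

- *Max-Phragmén* (maximin support) minimises $\max_i \ell_i$.
- *Leximax-Phragmén* lexicographically minimises the list of loads, sorted in non-increasing order. Its winners also win under max-Phragmén.
- For convex $f:\mathbb R\to\mathbb R$, the rule *$f$-Phragmén* minimises $\sum_i f(\ell_i)$. Taking $f(z)=z^2$ gives *var-Phragmén*.

We assume that $f$ maps rationals to rationals and can be evaluated in polynomial time.

*Monroe's rule* chooses a committee and assigns every voter to a member, with each member receiving $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ voters. It maximises the number of voters who approve the member they are assigned to. If $k$ divides $n$ and every voter approves her member, the committee provides *perfect representation*. Whether a given committee does so can be checked by bipartite matching.

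**Interval Domains.** An election is CI if the candidates can be ordered so that every approval set is consecutive. It is VI if the voters can be ordered so that the supporters of every candidate are consecutive. Such orders can be found in polynomial time (Booth and Lueker 1976). An election is VCI if every voter and every candidate can be given a closed real interval, possibly a single point, so that $c\in A_i$ exactly when the intervals of $i$ and $c$ meet.

## 3 Candidate Intervals and Voter Intervals

We treat both domains together. In either case, one side of the election consists of *points* $1,\dots,M$. The other side consists of *intervals* $[l_j,r_j]$ for $j\in[J]$, numbered so that $r_1\le\dots\le r_J$. For CI, the points are the candidates and the intervals are the voters; voters with empty ballots can be ignored. For VI, the roles are exchanged. We write a load distribution as a matrix $(x_{jp})$ with a row for each interval and a column for each point.

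Throughout this section, the rule is either leximax-Phragmén or $f$-Phragmén.

We cannot simply scale the loads to small integers. For instance, if disjoint groups of $2,3,5,7,\dots$ voters each elect their own candidate, the common denominator of the loads is superpolynomial in $n$. Instead, we work with the set
$$R=\{\,a/q : q\in[n],\ a\in[0,kq]\,\},$$
which has $O(kn^2)$ elements. Call a load distribution

- *simple* if every sum of entries from a single row, or from a single column, lies in $R$;
- *ordered* if, for all $j'<j$ and $p<p'$, the conditions $x_{jp}>0$ and $l_{j'}\le p$ imply $x_{j'p'}=0$.

The second condition is the earliest-deadline-first principle: once interval $j$ uses point $p$, the lower-numbered intervals that have already started use no later point.

As an illustration, take an election from Brill et al. (2024), with $k=3$ and ballots $\{a\}$, $\{b\}$, $\{b,c\}$, $\{a,b,c\}$, $\{d\}$. The following leximax-optimal distribution is simple and ordered.

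| voter | $a$ | $b$ | $c$ | $d$ |
|---|---|---|---|---|
| 1 | 3/4 | | | |
| 2 | | 3/4 | | |
| 3 | | 1/4 | 1/2 | |
| 4 | 1/4 | 0 | 1/2 | |
| 5 | | | | 0 |

The entry of voter 4 at $a$ separates voter 1 from voters 2 and 3. Our algorithm guesses such entries and solves the two sides independently.

**Proposition 2.** *Every winning committee has an optimal load distribution that is simple and ordered.*

*Proof.* Fix a winning committee $W$. Among the optimal distributions with committee $W$, choose $x$ to minimise $\sum_i\ell_i^2$. This is possible by compactness.

Suppose that $x_{ic}>0$ and that some supporter $i'$ of $c$ has $\ell_{i'}<\ell_i$. Passing a small part of $c$'s load from $i$ to $i'$ does not worsen the rule's objective, and it reduces the sum of squares. This is impossible, so each member places load only on those of its supporters whose load is smallest.

We now use the level decomposition familiar from lexicographically optimal flows (Fujishige 1980). For each positive load value $\lambda$, let $N_\lambda$ be the set of voters with load $\lambda$, and let $W_\lambda$ be the set of members that place load on them. By the previous paragraph:

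- the sets $W_\lambda$ partition $W$;
- $\lambda|N_\lambda|=|W_\lambda|$;
- every supporter of a member of $W_\lambda$ has load at least $\lambda$.

Let $P$ be the polytope of distributions with committee $W$ and the same voter loads as $x$. All of them are optimal. We claim that in each of them, $W_\lambda$ places all its load on $N_\lambda$ and thereby accounts for the entire load of $N_\lambda$. This follows by downward induction on $\lambda$. Voters at lower levels approve nobody in $W_\lambda$, and the loads of voters at higher levels are already accounted for.

Hence $P$ is a product of transportation polytopes $P_\lambda$, one for each level. Multiplying $P_\lambda$ by $|N_\lambda|$ makes its totals integral: they become $|W_\lambda|$ for voters and $|N_\lambda|$ for candidates. By Theorem 1, the linear function $\sum_{j,p} j\,p\,x_{jp}$ has a maximiser $x^*$ over $P$ whose entries at level $\lambda$ are multiples of $1/|N_\lambda|$. The non-zero entries of any row or column belong to one level and sum to at most $k$. So $x^*$ is simple.

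Suppose that $x^*$ is not ordered. Then there are $j'<j$ and $p<p'$ with $x^*_{jp}>0$, $x^*_{j'p'}>0$ and $l_{j'}\le p$. Both intervals contain both points, because $l_j,l_{j'}\le p<p'\le r_{j'}\le r_j$. Subtract a small $\varepsilon>0$ from $x^*_{jp}$ and $x^*_{j'p'}$, and add it to $x^*_{jp'}$ and $x^*_{j'p}$. The result lies in $P$, and the linear function has grown by $\varepsilon(j-j')(p'-p)>0$, a contradiction. ∎

Next, we express the objective as a sum of costs. For $f$-Phragmén, a voter with load $z\in R$ costs $f(z)$. For leximax-Phragmén, she costs $(n+1)^{\rho}$ if $z$ is the $\rho$-th smallest element of $R$. These numbers have polynomially many digits. Since $n(n+1)^{\rho-1}<(n+1)^\rho$, comparing total costs agrees with the leximax order on $R^n$.

We must also count the elected candidates. A *score* is a vector $s=(s_0,\dots,s_k)$ over $\mathbb Q\cup\{\infty\}$, where $s_\kappa$ is the cost incurred when $\kappa$ candidates are elected. Scores are compared and minimised entry by entry, and are combined by
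$$(s\oplus s')_\kappa=\min_{\kappa_1+\kappa_2=\kappa}\,(s_{\kappa_1}+s'_{\kappa_2}).$$
A voter with total $z\in R$ has her cost in entry 0. A candidate with total $z\in\{0,1\}$ has 0 in entry $z$. All other entries are $\infty$, as are all entries for any other total. Write $\varphi_p(z)$ for the score of point $p$ with total $z$, and $\psi_j(z)$ for that of interval $j$.

Let $S(j,a,b)=\{j'\le j : a\le l_{j'}\le b\}$. We use two kinds of partial solution. Both are non-negative matrices with columns $[a,b]$ in which each row is zero outside its interval.

- An *F-solution* for $(j,a,b,\beta)$ has rows $S(j,a,b)$. Its score combines the scores of all its rows and columns, after $\beta$ has been added to the total of column $b$.
- A *G-solution* for $(j,a,b,\beta,z)$ has rows $S(j-1,a,b)\cup\{j\}$, and row $j$ sums to $z$. Its score is defined in the same way, except that the score of row $j$ is left out.

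Thus $\beta$ is the amount reserved at the last point for intervals outside the subproblem. For $1\le a\le b\le M$ and $\beta,z\in R$, define
$$F(0,a,b,\beta)=\varphi_a(0)\oplus\dots\oplus\varphi_{b-1}(0)\oplus\varphi_b(\beta),$$
and for $j\ge1$,
$$F(j,a,b,\beta)=\begin{cases}F(j-1,a,b,\beta)&\text{if } l_j\notin[a,b],\\[2pt] \min_{z\in R}\ \psi_j(z)\oplus G(j,a,b,\beta,z)&\text{if } l_j\in[a,b].\end{cases}$$
Here $G(j,a,b,\beta,z)$ is the minimum of the following terms, and is all-$\infty$ if there are none.

1. $F(j-1,a,b,\beta+z)$, provided that $\beta+z\in R$, and that $z=0$ or $b\in[l_j,r_j]$.
2. $F(j-1,a,p,y)\oplus G(j,p+1,b,\beta,z-y)$, for every $p\in[a,b-1]\cap[l_j,r_j]$ and every $y$ with $y,\,z-y\in R$.

The tables can be filled in order of increasing $j$. For each $j$, we compute $G$ in order of decreasing $a$, and then $F$.

**Proposition 3.** *Entry $k$ of $F(J,1,M,0)$ is the cost of an optimal load distribution, and such a distribution can be recovered from the tables.*

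*Proof.* First, every finite table entry is attained by a partial solution of the corresponding kind. This follows by induction in the order of computation, and is immediate for the equations defining $F$. For term 1, add a row $j$ with entry $z$ in column $b$. For term 2, place the two solutions side by side and give row $j$ the entry $y$ in column $p$. This is valid because $S(j-1,a,b)$ is the disjoint union of $S(j-1,a,p)$ and $S(j-1,p+1,b)$.

In particular, if entry $k$ of $F(J,1,M,0)$ is finite, backtracking yields a load distribution of that cost, with all loads in $R$.

For the other direction, let $x$ be optimal, simple and ordered. We call a triple $(j,a,b)$

- *F-closed* if the rows $S(j,a,b)$ of $x$ vanish outside the columns $[a,b]$, and the columns $[a,b-1]$ vanish outside the rows $S(j,a,b)$;
- *G-closed* if the rows $S(j-1,a,b)$ vanish outside the columns $[a,b]$, and the columns $[a,b-1]$ vanish outside the rows $S(j-1,a,b)\cup\{j\}$.

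For a closed triple, restricting $x$ gives a partial solution of the corresponding kind. We take $\beta$ to be the sum of the omitted entries of column $b$, and $z$ to be the sum of row $j$ over $[a,b]$. Both lie in $R$ because $x$ is simple. Every row and column that contributes to the score does so with its full total in $x$. We show by induction that the table value is at most this score.

Let $(j,a,b)$ be F-closed. If $j=0$, the table value equals the score. If $j\ge1$ and $l_j\notin[a,b]$, then $(j-1,a,b)$ is F-closed with the same restriction. If $l_j\in[a,b]$, then $(j,a,b)$ is G-closed with the same $\beta$, and $z$ is the full total of row $j$. In each case the claim follows.

Now let $(j,a,b)$ be G-closed. Suppose first that row $j$ vanishes on $[a,b-1]$. Then $z=x_{jb}$, and $(j-1,a,b)$ is F-closed with reserved amount $\beta+z$. So term 1 gives the claim.

Otherwise, let $p\in[a,b-1]$ be the first column with $y=x_{jp}>0$. Because $x$ is ordered, the rows $S(j-1,a,p)$ vanish to the right of $p$. The rows $S(j-1,p+1,b)$ vanish on $[a,p]$, because their intervals start later. Therefore $(j-1,a,p)$ is F-closed with reserved amount $y$, and $(j,p+1,b)$ is G-closed with parameters $\beta$ and $z-y$. So term 2 gives the claim.

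Finally, $(J,1,M)$ is F-closed with $\beta=0$. Hence entry $k$ of $F(J,1,M,0)$ is at most the cost of $x$, and the distribution found by backtracking is optimal. ∎

The tables hold $O(JM^2|R|^2)$ scores, each a minimum of $O(M|R|)$ terms. Every finite entry is a sum of at most $n$ voter costs, so it has polynomially many digits. We obtain our first main result.

**Theorem 4.** *On CI and on VI elections, a winning committee and an optimal load distribution can be computed in polynomial time for max-Phragmén, leximax-Phragmén, var-Phragmén, and $f$-Phragmén for every convex $f$.*

## 4 A Game of One-Way Transfers

Our hardness proof passes through a one-player game. There are $w$ *bins*. Each has an integer *balance*, which starts at 0 and may become negative. A *move* from bin $i$ to a bin $j>i$ lowers the balance of $i$ by one and raises the balance of $j$ by one.

An instance specifies:

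- a number $T\ge2$ and a bound $L\ge1$, written in unary;
- a set $D_{\tau,i}\subseteq[-L,L]$ for each $\tau\in[T-1]$ and $i\in[w]$;
- final balances $e_1,\dots,e_w\in[-L,L]$ that sum to 0.

There are rounds $1,\dots,T-1$. In each round the bins are *inspected* in the order $w,w-1,\dots,1$. The player may make any number of moves before, between and after inspections. A play is *winning* if the balance of bin $i$ lies in $D_{\tau,i}$ when it is inspected in round $\tau$, and equals $e_i$ at the end.

A play is *tidy* if no move is made during a round, every move goes from some bin $i$ to bin $i+1$, and at most $L$ moves leave each bin.

It helps to describe a play by counters. For $i\in[0,w]$, let $h_i$ count the moves made so far from a bin numbered at most $i$ to a bin numbered above $i$. The counters never decrease, $h_0=h_w=0$, and the balance of bin $i$ is $h_{i-1}-h_i$. In particular, the final balances determine the final counters.

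For example, suppose that two neighbouring counters must both finish at 3, and that we require their difference to be $\pm3$ at several inspections. At the first inspection they must stand at $(3,0)$ or $(0,3)$. Since neither can decrease, they must show the same pair at every later inspection. Such a bin stores one bit. In the next proof, each of these bins also holds a second bit, which is chosen afresh for each clause.

**Proposition 5.** *Given a CNF formula, we can construct in polynomial time an instance of the game with the following properties. If the formula is satisfiable, there is a tidy winning play. If there is any winning play, the formula is satisfiable.*

*Proof.* Let the formula have variables $X_1,\dots,X_\nu$ and $\mu\ge1$ clauses. Put $w=2\nu+1$, $T=4\mu+2$ and $L=5(\mu+3)$. For $s\in[\nu]$, let $\sigma_s=1$ if $s$ is odd and $\sigma_s=5$ if $s$ is even. Let $\sigma_0=\sigma_{\nu+1}=0$.

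Write $a_s=h_{2s-1}$ and $b_s=h_{2s}$, so that $b_0=a_{\nu+1}=0$. For $s\in[\nu]$, we call bin $2s$ *register $s$*; its balance is $a_s-b_s$. For $s\in[\nu+1]$, we call bin $2s-1$ *link $s$*; its balance is $b_{s-1}-a_s$.

The final balance is 0 for each register and $(\sigma_{s-1}-\sigma_s)(\mu+3)$ for link $s$. Equivalently, the play must end with
$$a_s=b_s=\sigma_s(\mu+3)\qquad\text{for all } s\in[\nu]. \tag{1}$$

The first round is a *rest round*. For each clause in turn, there follow three *active rounds* and one rest round. Register $s$ must have balance $\pm3\sigma_s$ in rest rounds. In active rounds, it must have balance $2\sigma_s u$ for some $u\in\{\pm1,\pm2\}$.

We read $u>0$ as "$X_s$ is true" and $u<0$ as "$X_s$ is false". We read $|u|=2$ as the claim that one of $X_1,\dots,X_s$ satisfies the current clause. For clause $q\in[\mu]$, call a pair $(u',u)\in\{\pm1,\pm2\}^2$ *legal at link $s$* under the following conditions.

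- For $s\in[\nu]$, at least one of three things holds: $|u|=1$; the truth value that $u$ gives to $X_s$ satisfies clause $q$; or $s\ge2$ and $|u'|=2$.
- For $s=\nu+1$, we have $|u'|=2$.

In the middle active round of clause $q$, the balance of link $s$ must lie in
$$\{\,\sigma_{s-1}(q+1-u')-\sigma_s(q+1+u) : (u',u)\text{ is legal at link } s\,\}. \tag{2}$$
Both terms of this difference lie in $[0,L]$. In all other rounds, links may have any balance in $[-L,L]$. This completes the construction.

Suppose we have a satisfying assignment. For clause $q$, choose the sign of $u_s$ according to $X_s$, and let $|u_s|=2$ exactly if one of $X_1,\dots,X_s$ satisfies the clause. If $X_s$ is true, let $(a_s,b_s)$ be $\sigma_s$ times the following pairs.

| moment | pair |
|---|---|
| start | $(0,0)$ |
| rest round after $q$ clauses, $q\in[0,\mu]$ | $(q+3,\ q)$ |
| active rounds of clause $q$ | $(q+2,\ q)$ if $u_s=1$, and $(q+3,\ q-1)$ if $u_s=2$ |
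| end | $(\mu+3,\ \mu+3)$ |

If $X_s$ is false, use $|u_s|$ in place of $u_s$ and exchange the two coordinates.

In chronological order, each counter is non-decreasing and stays in $[0,L]$. We can therefore realise these values by moves between neighbouring bins, made outside the rounds. In the active rounds of clause $q$, we have
$$a_s=\sigma_s(q+1+u_s),\qquad b_s=\sigma_s(q+1-u_s). \tag{3}$$
Each pair $(u_{s-1},u_s)$ is legal at link $s$, where $u_0$ and $u_{\nu+1}$ are arbitrary. Hence all inspections succeed, and the play is tidy and winning.

Conversely, take any winning play and fix a register $s$. Between any two moments, the sum $a_s+b_s$ grows by at least the absolute change in the balance $a_s-b_s$. So it grows:

- by at least $3\sigma_s$ before the register's first inspection;
- by at least $\sigma_s$ in each of the $2\mu$ steps between a rest inspection and an adjacent active inspection;
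- by at least $3\sigma_s$ after the last inspection.

These amounts add up to $2\sigma_s(\mu+3)$, which by (1) is the total growth. So each bound is attained, and the sum does not grow between consecutive active inspections.

This has two consequences. First, the balance changes by at most $\sigma_s$ from one inspection to the next. Its absolute value at inspections is at least $2\sigma_s$, so it always has the same sign there. We let this sign define the truth value of $X_s$.

Second, $a_s$ and $b_s$ are constant from the register's first to its third active inspection for clause $q$, and their sum is then $3\sigma_s+(2q-1)\sigma_s=2\sigma_s(q+1)$. Thus (3) holds throughout the middle active round, for some $u_s\in\{\pm1,\pm2\}$.

In that round, the balance of link $s$ is the expression in (2) evaluated at $(u_{s-1},u_s)$. For $2\le s\le\nu$, this value determines the pair, since the coefficients are 1 and 5 and two possible values of $u$ differ by at most 4. For $s=1$ it determines $u_1$, and for $s=\nu+1$ it determines $u_\nu$; legality at these two links depends on nothing else. Hence all the pairs are legal.

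Legality at link $\nu+1$ gives $|u_\nu|=2$. Let $s\in[\nu]$ be least with $|u_s|=2$. Legality at link $s$ shows that $X_s$ satisfies clause $q$. Since $q$ was arbitrary, the formula is satisfied. ∎

## 5 Voter-Candidate Intervals

We now lay out an instance of the game along the line, with time running from left to right. Each bin is represented alternately by a long candidate and by a group of long voters. These are nested so that a voter can be represented within her own bin or within a higher-numbered bin, and the latter corresponds to a move. Each inspection is a choice among short candidates, one for each permitted balance.

Put $t=2LwT+1$ and $k=w(2T-1)$. The election will have $kt$ voters. For $\tau\in[0,T]$ and $i\in[0,w]$, define the position
$$p_{\tau,i}=4t\,\bigl(\tau(w+1)-i\bigr).$$
These positions are $4t$ apart and appear in the order $\dots,p_{\tau,w},\dots,p_{\tau,1},p_{\tau,0},p_{\tau+1,w},\dots$

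For each $\tau\in[0,T-1]$ and $i\in[w]$, we introduce the following.

- A *long candidate* $K_{\tau,i}$, with interval $[p_{\tau,i},\ p_{\tau,0}+i]$.
- A group $U_{\tau,i}$ of *short voters*, whose $r$-th member is the point $p_{\tau,i}+r$. It has $t-L$ members if $\tau=0$, and $2t-2L$ members otherwise.
- A group $V_{\tau,i}$ of *long voters*, whose $r$-th member has interval $[p_{\tau,0}+i,\ p_{\tau+1,i}-r]$. It has $L-e_i$ members if $\tau=T-1$, and $2L$ members otherwise.

For each $\tau\in[T-1]$, $i\in[w]$ and $d\in D_{\tau,i}$, we add a candidate called the *window* $(\tau,i,d)$, with interval
$$[\,p_{\tau,i}-L-d,\ \ p_{\tau,i}+t-L-d\,].$$

The election has polynomial size. Using $t>2L$ and $t>w$, comparing endpoints gives the complete list of approvals.

- **(A)** The $r$-th voter of $U_{\tau,i}$ approves $K_{\tau,j}$ for all $j\ge i$. She approves the window $(\tau,i,d)$ if $r\le t-L-d$.
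- **(B)** The $r$-th voter of $V_{\tau,i}$ approves $K_{\tau,j}$ for all $j\ge i$. If $\tau\le T-2$, she also approves $K_{\tau+1,j}$ and every window $(\tau+1,j,d)$ for all $j>i$, and she approves the window $(\tau+1,i,d)$ if $r\le L+d$.

Call a committee *regular* if it consists of all long candidates and one window $(\tau,i,d_{\tau,i})$ for each inspection $(\tau,i)$. Such a committee has size $k$. We set $d_{0,i}=0$ and $d_{T,i}=e_i$.

Think of each member of a regular committee as offering $t$ *places* to voters. Divide the places of a window $(\tau,i,d)$ into $L+d$ *left* places and $t-L-d$ *right* places. For $\tau\in[0,T-1]$, the *cell* $(\tau,i)$ consists of:

- the voters in $U_{\tau,i}$ and $V_{\tau,i}$;
- the places of $K_{\tau,i}$;
- the right places of the window elected at $(\tau,i)$, if $\tau\ge1$;
- the left places of the window elected at $(\tau+1,i)$, if $\tau\le T-2$.

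The cells partition both the voters and the places. In every cell, including those with $\tau=0$ or $\tau=T-1$, the short voters outnumber the right places by $t-L+d_{\tau,i}$, and the long voters outnumber the left places by $L-d_{\tau+1,i}$. Therefore
$$\#\text{places}-\#\text{voters}=d_{\tau+1,i}-d_{\tau,i}\qquad\text{in cell }(\tau,i). \tag{4}$$
This count is valid for any numbers $d_{\tau,i}\in[-L,L]$ with the stated boundary values. Summing over all cells and using $\sum_i e_i=0$ confirms that $n=kt$.

**Proposition 6.** *If the game has a tidy winning play, then some committee provides perfect representation. If some committee provides perfect representation, then the game has a winning play.*

*Proof.* We treat the start of the play as round 0 and its end as round $T$.

Take a tidy winning play. Let $d_{\tau,i}$ be the balance of bin $i$ in round $\tau$, and elect the corresponding regular committee. Let $g_{\tau,i}\le L$ be the number of moves from bin $i$ to bin $i+1$ between rounds $\tau$ and $\tau+1$, with $g_{\tau,0}=g_{\tau,w}=0$. Then
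$$d_{\tau+1,i}-d_{\tau,i}=g_{\tau,i-1}-g_{\tau,i}.$$

Assign to each elected window $(\tau,i,d)$ the first $L+d$ voters of $V_{\tau-1,i}$ and the first $t-L-d$ voters of $U_{\tau,i}$. This leaves $t+d_{\tau,i}-d_{\tau+1,i}\ge t-2L\ge L$ voters in cell $(\tau,i)$. Assign $g_{\tau,i}$ of them to $K_{\tau,i+1}$ and the rest to $K_{\tau,i}$. By (A) and (B), every voter approves her representative. Each window receives $t$ voters, and $K_{\tau,i}$ receives
$$t+d_{\tau,i}-d_{\tau+1,i}-g_{\tau,i}+g_{\tau,i-1}=t$$
voters. So the committee provides perfect representation.

Conversely, take a committee and an assignment that provide perfect representation. We first show that the committee is regular.

By (A), the last $t-2L$ voters of each group $U_{\tau,i}$ approve only long candidates. There are
$$wT(t-2L)=wTt-(t-1)$$
such voters. Hence all $wT$ long candidates are elected, and together they represent only $t-1$ other voters. For $\tau\ge1$, at least one of the first $t$ voters of $U_{\tau,i}$ must therefore be assigned to a window. By (A), this window belongs to inspection $(\tau,i)$. There are $w(T-1)$ inspections and $k-wT=w(T-1)$ remaining seats, so the committee is regular.

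Next, we give each voter one of the places of her representative. An elected window $(\tau,i,d)$ is approved by only $L+d$ voters of $V_{\tau-1,i}$ and only $t-L-d$ voters of $U_{\tau,i}$. So among the voters assigned to it, we can put those from $V_{\tau-1,i}$ in left places and those from $U_{\tau,i}$ in right places. The remaining places are filled arbitrarily.

By (A) and (B), a voter of cell $(\tau,i)$ now occupies a place in her own cell, or in a cell $(\tau,j)$ or $(\tau+1,j)$ with $j>i$. For each voter placed outside her own cell, we make one move from bin $i$ to bin $j$.

- If her place is in cell $(\tau,j)$, we make the move between rounds $\tau$ and $\tau+1$.
- If her place is in cell $(\tau+1,j)$, we make the move during round $\tau+1$, immediately after bin $j$ is inspected. Since $j>i$, bin $i$ has not yet been inspected in that round.

With this timing, the moves that enter bin $i$ between its inspections in rounds $\tau$ and $\tau+1$ correspond exactly to the outside voters placed in cell $(\tau,i)$. The moves that leave it during this period correspond exactly to the voters of that cell placed elsewhere.

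Every place is filled, so by (4) the balance of bin $i$ changes by $d_{\tau+1,i}-d_{\tau,i}$ during this period. It starts at $d_{0,i}=0$. Hence it equals $d_{\tau,i}\in D_{\tau,i}$ at each inspection, and $d_{T,i}=e_i$ at the end. The play is winning. ∎

Propositions 5 and 6 together reduce satisfiability to the existence of a committee providing perfect representation. A committee and an assignment serve as a certificate, so we obtain our second main result.

**Theorem 7.** *Deciding whether a VCI election admits a committee providing perfect representation is NP-complete, even if the intervals are given.*

**Theorem 8.** *On VCI elections, it is NP-hard to compute a winning committee under Monroe's rule, max-Phragmén, leximax-Phragmén, var-Phragmén, and $f$-Phragmén for every strictly convex $f$.*

*Proof.* Let $n=kt$. A committee provides perfect representation if and only if it has a load distribution in which every voter has load $1/t$. Indeed, given an assignment, each member can place $1/t$ on each of its voters. Conversely, given such a distribution $x$, the matrix $tx$ lies in a transportation polytope with totals 1 and $t$. By Theorem 1, this polytope contains an integral point, which is an assignment.

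The loads always sum to $k$. So if the uniform load vector is attainable, it is the only optimal load vector for each of the listed Phragmén rules. Likewise, Monroe's objective equals $n$ exactly under perfect representation. For each rule, we can thus decide the problem of Theorem 7 by computing one winning committee and testing it. ∎

## 6 Some Extensions

**Nesting on One Side.** Suppose the candidate intervals of a VCI election can be sorted so that both their left and their right endpoints are non-decreasing. The candidates meeting any given interval are then consecutive, so the election is CI. The same condition on the voter intervals gives VI. In particular, Theorem 4 applies whenever all candidate intervals, or all voter intervals, have the same length. Hardness requires nesting on both sides.

**Linearly Consistent Profiles.** Avramidis et al. (2026) show that the linearly consistent domain of Pierczyński and Skowron (2022) contains VCI, and that Thiele rules are tractable on it. Theorems 7 and 8 carry over to this larger domain.

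**Tied Committees.** Proposition 2 applies to every winning committee. On CI and VI, we can therefore decide whether a given candidate belongs to some winning committee of leximax-Phragmén or $f$-Phragmén. We set her score at total 0 to all-$\infty$, rerun the algorithm, and check whether the optimal cost is unchanged.

**Approximation.** The level decomposition in the proof of Proposition 2 holds for all elections. It shows that the smallest attainable maximum load is a fraction with denominator at most $n$. If this load exceeds $k/n$, it does so by a factor of at least $1+1/(kn)$. By Theorem 7, max-Phragmén therefore has no fully polynomial-time approximation scheme on VCI unless P = NP.

## 7 Conclusions

Phragmén's optimisation rules can be evaluated in polynomial time on the candidate interval and voter interval domains. On the voter-candidate interval domain, they and Monroe's rule are NP-hard, although Thiele rules remain tractable there.

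Our reduction needs the quota $n/k$ to grow with the input. We do not know whether perfect representation on VCI is tractable for each fixed quota, or whether maximin support has a polynomial-time approximation scheme on this domain. The running time of our algorithm is a polynomial of high degree, and a faster one would be needed for large elections.

## References

Angel, E.; Bampis, E.; and Chau, V. 2014. Throughput maximization in the speed-scaling setting. In *STACS*. arXiv:1309.1732.

Avramidis, D.; Lassota, A.; Schmidt-Kraepelin, U.; and Vetta, A. 2026. Computing Thiele rules on interval elections and their generalizations. arXiv:2605.03067.

Baptiste, P.; Chrobak, M.; Dürr, C.; Jawor, W.; and Vakhania, N. 2004. Preemptive scheduling of equal-length jobs to maximize weighted throughput. *Operations Research Letters* 32(3).

Betzler, N.; Slinko, A.; and Uhlmann, J. 2013. On the computation of fully proportional representation. *Journal of Artificial Intelligence Research* 47.

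Booth, K. S., and Lueker, G. S. 1976. Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. *Journal of Computer and System Sciences* 13(3).

Brill, M.; Freeman, R.; Janson, S.; and Lackner, M. 2024. Phragmén's voting methods and justified representation. *Mathematical Programming* 203.

Cevallos, A., and Stewart, A. 2021. A verifiably secure and proportional committee election rule. In *AFT*.

Chen, J.; Hatschka, C.; and Simola, S. 2023. Efficient algorithms for Monroe and CC rules in multi-winner elections with (nearly) structured preferences. In *ECAI*.

Elkind, E., and Lackner, M. 2015. Structure in dichotomous preferences. In *IJCAI*.

Even, G.; Levi, R.; Rawitz, D.; Schieber, B.; Shahar, S.; and Sviridenko, M. 2008. Algorithms for capacitated rectangle stabbing and lot sizing with joint set-up costs. *ACM Transactions on Algorithms* 4(3).

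Fujishige, S. 1980. Lexicographically optimal base of a polymatroid with respect to a weight vector. *Mathematics of Operations Research* 5(2).

Godziszewski, M. T.; Batko, P.; Skowron, P.; and Faliszewski, P. 2021. An analysis of approval-based committee rules for 2D-Euclidean elections. In *AAAI*.

Lackner, M., and Skowron, P. 2023. *Multi-Winner Voting with Approval Preferences*. Springer.

Liu, H., and Guo, J. 2016. Parameterized complexity of winner determination in minimax committee elections. In *AAMAS*.

Manurangsi, P., and Sornat, K. 2026. Polynomial-time algorithm for Thiele voting rules with voter interval preferences. arXiv:2604.05953.

Monroe, B. L. 1995. Fully proportional representation. *American Political Science Review* 89(4).

Peters, D., and Lackner, M. 2020. Preferences single-peaked on a circle. *Journal of Artificial Intelligence Research* 68.

Pierczyński, G., and Skowron, P. 2022. Core-stable committees under restricted domains. In *WINE*.

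Procaccia, A. D.; Rosenschein, J. S.; and Zohar, A. 2008. On the complexity of achieving proportional representation. *Social Choice and Welfare* 30(3).

Sánchez-Fernández, L.; Elkind, E.; Lackner, M.; Fernández, N.; Fisteus, J. A.; Basanta Val, P.; and Skowron, P. 2017. Proportional justified representation. In *AAAI*.

Sánchez-Fernández, L.; Fernández-García, N.; Fisteus, J. A.; and Brill, M. 2024. The maximin support method: An extension of the D'Hondt method to approval-based multiwinner elections. *Mathematical Programming* 203.

Schrijver, A. 1986. *Theory of Linear and Integer Programming*. Wiley.
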